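\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\rech}{\textnormal{\textsc{recHML}}}
\newcommand{\revh}{\textnormal{\textsc{revHML}}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\Nest}{\mathsf{Nest}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tree}{\mathrm{tree}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\mate}{\mathrm{mate}}
\newcommand{\tru}{\mathsf{tt}}
\newcommand{\fls}{\mathsf{ff}}
\newcommand{\up}{{\uparrow}}
\newcommand{\reach}{\rightsquigarrow}
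\newcommand{\dia}[1]{\langle #1\rangle}

\title{Monitorability with Backtracking:\\ From Trees to Traces in Finite Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A run that may undo its steps can reveal the branching structure of a process. A monitor with a stack can then evaluate, on the explored tree, any formula of Hennessy--Milner logic with recursion, a variant of the modal $\mu$-calculus. This paper determines exactly when a \emph{finite-state} monitor can do so. The answer is a single reversibility condition on a finite algebra computed from the formula. Deciding it is EXPTIME-complete. When it holds, a monitor can be synthesised; when it fails, even randomised finite-state monitors fail. This solves the weak validation problem of Segoufin and Vianu for all bisimulation-invariant regular tree languages, extending the known solution for path properties. We also decide which formulae have tight finite-state monitors over partial explorations of arbitrary processes. Finally, we show that monitorability becomes undecidable if the monitor may rely on an assumption written in the same logic.
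\end{abstract}

\section{Introduction}

Runtime verification checks a system by watching it run. The watching is done by a \emph{monitor}, which reads events one at a time and may issue an irrevocable verdict. A monitor lives as long as the system does, so its memory should be bounded in advance. The basic question of the area is that of \emph{monitorability}: which specifications can be checked in this way, and how does one obtain their monitors?

Aceto, Achilleos, Francalanza, Ing\'olfsd\'ottir and Lehtinen~\cite{adventures}, building on~\cite{FAI17}, answered this question for Hennessy--Milner logic with recursion (\rech), in both linear and branching time. The branching-time answer is restrictive. Up to equivalence, the only monitorable formulae are those of the fragments \textsc{sHML} and \textsc{cHML}, which speak about one path at a time. The cause is a lack of information, since a trace does not show what else the system could have done. Related work gives the monitor more to look at, in the form of annotated traces~\cite{param} or repeated executions~\cite{multi}.

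The most direct way of showing branching structure to a monitor is to let the run \emph{backtrack}. Rollback mechanisms, reversible debuggers and depth-first testers all perform an action, undo it, and try another. Such a run can display an entire computation tree. The remaining obstacle is then memory, because a finite-state monitor cannot in general tell to which earlier state the system has returned. The effect of this limitation is hard to predict. Over the actions $a,b,c$, the property ``whenever $a$ is enabled, nothing else is'' has a finite-state monitor. The property ``$a$ and $b$ are never enabled together'' has none.

In database theory the same question is called \emph{weak validation}. Segoufin and Vianu~\cite{SV02} asked in 2002 which regular tree languages a finite automaton can recognise from the stream of opening and closing tags of a tree, given that the stream is well formed. They settled the case of fully recursive document type definitions. Barloy, Murlak and Paperman~\cite{BMP21} settled the case of properties stating that some branch, or every branch, belongs to a regular word language. Their result accounts for \textsc{sHML} and \textsc{cHML}, but not for properties that compare branches or nest path quantifiers.

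\paragraph{Contributions and Synopsis.}
This paper answers the question for the whole of \rech, and hence for all bisimulation-invariant regular properties of finite trees.
\begin{itemize}
\item We prove that a property has a sound and complete finite-state monitor over depth-first explorations if and only if its syntactic algebra is finite and \emph{reversible} (Theorem~\ref{thm:main}). Randomisation does not enlarge this class.
\item We give a synthesis procedure for these monitors (Proposition~\ref{prop:synth}). It is the main technical step, and evaluates a tree of any depth by a bounded number of finite-state passes over its trace.
\item We show that deciding monitorability is EXPTIME-complete (Theorem~\ref{thm:exptime}), and we obtain a maximal monitorable fragment (Corollary~\ref{cor:fragment}).
\item For arbitrary processes, which a run may explore only in part, we decide whether a finite-state monitor can reject as soon as the run refutes the formula (Theorem~\ref{thm:tight}).
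\item We prove that monitorability under a \rech\ assumption about the system is undecidable (Theorem~\ref{thm:undec}).
\end{itemize}
Our results do not cover properties that depend on the order or the number of siblings in a tree. The proof of Theorem~\ref{thm:undec} is in the appendix; all other proofs are in the body of the paper.

\section{Preliminaries}

\subsection{The Syntax}

Let $\Act$ be a finite set of actions. The formulae of \rech\ are given by
\[
\varphi ::= \tru \mid \fls \mid \varphi\vee\varphi \mid \varphi\wedge\varphi \mid \dia a\varphi \mid [a]\varphi \mid \min X.\varphi \mid \max X.\varphi \mid X .
\]
For $A\subseteq\Act$, we write $[A]\varphi$ for $\bigwedge_{a\in A}[a]\varphi$, and dually for $\dia A\varphi$. As in~\cite{adventures}, formulae are closed and guarded, and $l(\varphi)$ is the length of $\varphi$. We sometimes present formulae by guarded systems of equations, which can be eliminated by the usual substitutions.

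The \emph{closure} $\cl(\varphi)$ is the least set that contains $\varphi$ and is closed under unfolding fixpoints and under taking immediate subformulae of Boolean and modal formulae. It has at most $l(\varphi)$ members. By guardedness, the truth values of its modal members at a process determine those of all its members at that process.

\subsection{The Models}

Formulae have their standard branching-time semantics over \emph{processes}, that is, states of labelled transition systems. Silent actions are left implicit, by taking weak transitions as the transitions.

To describe backtracking, we use the set of \emph{events} $\Ev=\Act\cup\{\bar a\mid a\in\Act\}$. We call $a$ a \emph{forward} event and $\bar a$ an \emph{undo} event. A process moves back along its own history, as in~\cite{DMV90}. Thus a configuration is a path $p_0\xrightarrow{a_1}\cdots\xrightarrow{a_k}p_k$. The event $a$ extends this path by an $a$-transition, and the event $\bar a_k$ removes its last transition. A process $p$ \emph{produces} $s\in\Ev^*$ if $s$ can be performed from the empty path at $p$.

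\begin{defn}[Nested Words and Runs]
The set $\Nest$ of \emph{nested words} is generated by $w::=\varepsilon\mid ww\mid aw\bar a$. In the last clause, $a$ and $\bar a$ \emph{match}. A \emph{run} is a prefix of a nested word. Its unmatched forward events are \emph{pending}, and its \emph{completion} $\hat s$ is the nested word obtained by undoing them. A \emph{context} is a pair of words $(u,v)$ with $uv\in\Nest$.
\end{defn}

A run $s$ walks over a finite tree, $\tree(s)$. It starts at the root. Each forward event $a$ creates a new $a$-child and moves to it, and each undo event moves to the parent. We regard this tree as a process. A \emph{property} is a set $L\subseteq\Nest$ that does not distinguish words with bisimilar trees. Each formula defines the property
\[
L(\varphi)=\{w\in\Nest\mid \tree(w)\models\varphi\}.
\]

An \emph{exploration} of a finite acyclic process $p$ is a nested word produced by a depth-first traversal of its unfolding that takes every transition at least once, in any order. If $w$ is an exploration of $p$, then $\tree(w)$ is bisimilar to $p$, so $p\models\varphi$ iff $w\in L(\varphi)$. Conversely, every nested word is an exploration of its own tree.

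\begin{exmp}\label{ex:formulae}
Let $\Act=\{a,b,c\}$, and consider
\begin{align*}
\varphi_1&=\max X.\bigl(([a]\fls\vee[\{b,c\}]\fls)\wedge[\Act]X\bigr),\\
\varphi_2&=\max X.\bigl(([a]\fls\vee[b]\fls)\wedge[\Act]X\bigr),\\
\varphi_3&=\max X.[\Act]\bigl(\dia{\Act}\tru\wedge[\Act]X\bigr).
\end{align*}
The first two are the properties from the introduction. No run without undo events reveals a violation of either. On finite trees, $\varphi_3$ says that every maximal path has even length.
\end{exmp}

\section{A Monitoring Framework}

\subsection{Regular Monitors}

We use the regular monitors of~\cite{adventures,FAI17}, over the alphabet $\Ev$ together with a symbol $\checkmark$ that announces the end of an exploration:
\[
m::=\mathsf{yes}\mid\mathsf{no}\mid\mathsf{end}\mid t.m\mid m+m\mid\mathsf{rec}\,x.m\mid x
\qquad(t\in\Ev\cup\{\checkmark\}).
\]
A monitor \emph{accepts} a word if it can reach $\mathsf{yes}$ by reading it, and \emph{rejects} the word if it can reach $\mathsf{no}$. We need only the following facts~\cite{determinizing,adventures}. The sets of words that a monitor accepts and rejects are regular and closed under extension. Conversely, from any two disjoint regular sets closed under extension, one can construct a monitor that accepts the first and rejects the second. Reactive parallel monitors have the same power, so our results apply to them too.

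\begin{defn}[Monitorability over Explorations]\label{def:mon}
A monitor is \emph{sound and complete} for a property $L$ if, for every $w\in\Nest$, it accepts $w\checkmark$ exactly when $w\in L$, and rejects $w\checkmark$ exactly when $w\notin L$. We then call $L$ \emph{monitorable}. A formula $\varphi$ is monitorable if $L(\varphi)$ is.
\end{defn}

By the facts above, $L$ is monitorable iff $L=R\cap\Nest$ for some regular $R\subseteq\Ev^*$. Requiring only one of the two verdicts gives the same class. Nothing is required on words that are not nested, so the monitor need not check that events match.

\begin{exmp}
A nested word violates $\varphi_1$ iff it has a factor $\bar ab$, $\bar ac$, $\bar ba$ or $\bar ca$. Indeed, a node with an $a$-child and a child of another kind has two consecutive such children. Hence $\varphi_1$ is monitorable. This argument fails for $\varphi_2$, since a large $c$-subtree may separate an $a$-child from a $b$-child.
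\end{exmp}

\subsection{The Algebra of a Property}

We use the horizontal part of a forest algebra~\cite{BW08}, specialised to bisimilarity.

\begin{defn}[Algebras]
An \emph{algebra} is a set $H$ with an associative, commutative and idempotent operation $+$, a neutral element $0$, and a map $a\colon H\to H$ for each action $a$. The \emph{value} of a nested word is given by
\[
\val(\varepsilon)=0,\qquad \val(ww')=\val(w)+\val(w'),\qquad \val(aw\bar a)=a(\val(w)).
\]
The algebra \emph{recognises} the sets $\val^{-1}(F)$ for $F\subseteq H$. We write $x\le y$ if $x+y=y$, and put $\up x=\{y\mid x\le y\}$. We write $x\reach y$ if $y$ is obtained from $x$ by finitely many steps of the forms $z\mapsto z+z'$ and $z\mapsto a(z)$.
\end{defn}

The maps $a$ need not be monotone. Bisimilar trees have equal values, by induction on their height, so every recognised set is a property.

Conversely, given a property $L$, identify nested words $w$ and $w'$ when $uwv\in L\Leftrightarrow uw'v\in L$ for every context $(u,v)$. This is a congruence. Since reordering and duplicating siblings preserves bisimilarity, the quotient is an algebra. It is the \emph{syntactic algebra} $H_L$. Each context $d=(u,v)$ acts on $H_L$ by $d(\val(w))=\val(uwv)$, and $x\reach y$ holds in $H_L$ iff some context maps $x$ to $y$.

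From any finite algebra recognising $L$, one computes $H_L$ in polynomial time. First discard the elements that are not values. Then minimise the deterministic automaton whose letters are the steps $z\mapsto z+z'$ and $z\mapsto a(z)$.

\begin{lem}\label{lem:algebra}
The algebra $H_{L(\varphi)}$ has at most $2^{l(\varphi)}$ elements and is computable in exponential time.
\end{lem}
\begin{proof}
The \emph{profile} of a nested word consists of the diamond formulae of $\cl(\varphi)$ that are true at the root of its tree, and the box formulae that are false there. The profile of $\varepsilon$ is empty, and that of $ww'$ is the union of those of $w$ and $w'$. The profile of $w$ determines the truth of all members of $\cl(\varphi)$ at its root. It therefore determines the profile of $aw\bar a$, and whether $w\in L(\varphi)$. So the profiles form an algebra recognising $L(\varphi)$, which we minimise.
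\end{proof}

\section{Monitorability for \rech}

The criterion for monitorability constrains an action only at those elements to which one can return after applying it.

\begin{defn}[Reversibility]\label{def:rev}
An action $a$ is \emph{recurrent at} $x\in H$ if $a(x)\reach x$. The algebra $H$ is \emph{reversible} if, whenever $a$ is recurrent at $x$, the map $a$ restricts to a bijection from $\up x$ onto $\up a(x)$, and
\[
a(y+z)=a(y)+a(z)\qquad\text{for all }y,z\in\up x .
\]
\end{defn}

\begin{exmp}\label{ex:algebras}
Each formula of Example~\ref{ex:formulae} has a four-element syntactic algebra $\{0,P,Q,\top\}$, where $P+Q=\top$ and every action fixes $\top$.
\begin{itemize}
\item For $\varphi_1$, the action $a$ sends $0,P,Q$ to $P$, while $b$ and $c$ send them to $Q$. No action is recurrent at $0$. As $\up P=\{P,\top\}$ and $\up Q=\{Q,\top\}$, the algebra is reversible, although no action is injective on all of it.
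\item For $\varphi_2$, the actions $a$ and $b$ behave as before, but $c$ sends $0,P,Q$ to $0$. So $c$ is recurrent at $0$ without being injective on $\up0$, and the algebra is not reversible.
\item For $\varphi_3$, every action sends $0$ to $P$ and swaps $P$ and $Q$. The algebra is reversible.
\end{itemize}
\end{exmp}

\begin{thm}[Monitorability with Backtracking]\label{thm:main}
For every property $L$, the following are equivalent.
\begin{enumerate}
\item $L$ is monitorable.
\item Some probabilistic finite automaton accepts every word of $L$ with probability at least $2/3$, and every word of $\Nest\setminus L$ with probability at most $1/3$.
\item $H_L$ is finite and reversible.
\item There is a regular $R\subseteq\Ev^*$ such that, for every run $s$, we have $s\in R$ iff $\hat s\in L$.
\end{enumerate}
\end{thm}
\begin{proof}
The implications $(4)\Rightarrow(1)\Rightarrow(2)$ are immediate. Proposition~\ref{prop:nec} gives $(2)\Rightarrow(3)$, and Proposition~\ref{prop:synth} gives $(3)\Rightarrow(4)$.
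\end{proof}

\subsection{From Monitors to Reversibility}

We use three standard facts about compact metrisable semigroups with continuous multiplication~\cite{HM66}.
\begin{itemize}
\item Every such semigroup $S$ contains an idempotent $e$ for which $eSe$ is a group with identity $e$.
\item In such a monoid, if a product is invertible then so are its factors.
\item The invertible elements form a compact group. Hence, for finitely many invertible elements of such monoids, there is one sequence of exponents $n_i\ge1$ along which their powers all converge to the respective identities.
\end{itemize}
A reader interested only in deterministic automata may take all monoids below to be finite, and read limits as equalities.

\begin{prop}\label{prop:nec}
If condition (2) of Theorem~\ref{thm:main} holds, then $H_L$ is finite and reversible.
\end{prop}
\begin{proof}
Let $\eta(s)$ be the stochastic matrix that the automaton assigns to a word $s$. Let $M$ be the compact monoid of all stochastic matrices of that dimension. For $x\in H_L$, let $C_x$ be the closure of $\{\eta(w)\mid w\in\Nest,\ \val(w)=x\}$.

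If $\val(w)\ne\val(w')$, then in some context the acceptance probabilities of $w$ and $w'$ differ by at least $1/3$. So $\eta(w)$ and $\eta(w')$ are at distance at least $1/3$ in the maximum-row-sum norm. As in Rabin's argument~\cite{Rabin63}, the sets $C_x$ are therefore pairwise disjoint and finite in number. By continuity,
\begin{equation}\label{eq:C}
C_xC_y\subseteq C_{x+y},\qquad \eta(u)\,C_x\,\eta(v)\subseteq C_{d(x)}\quad\text{for every context }d=(u,v).
\end{equation}
Since $x+x=x$, each $C_x$ is a compact semigroup.

Let $a$ be recurrent at $x$. Put $x'=a(x)$, and choose a context $d=(u,v)$ with $d(x')=x$. Choose idempotents $e\in C_x$ and $e'\in C_{x'}$ such that $eC_xe$ and $e'C_{x'}e'$ are groups. Define
\[
\alpha=e'\eta(a)e,\qquad \beta=e\eta(\bar a)e',\qquad \gamma=e\eta(u)e',\qquad \delta=e'\eta(v)e .
\]
By \eqref{eq:C}, both $\alpha\beta$ and $(\alpha\gamma)(\delta\beta)$ lie in $e'C_{x'}e'$, and $(\gamma\alpha)(\beta\delta)$ lies in $eC_xe$. Hence $\alpha\beta$, $\alpha\gamma$ and $\delta\beta$ are invertible in $e'Me'$, while $\gamma\alpha$ and $\beta\delta$ are invertible in $eMe$. Let $n$ run through a sequence along which the $n$-th powers of these five elements converge to $e'$ or $e$, respectively. Then
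\[
\gamma\alpha\,(\beta\alpha)^n=\gamma\,(\alpha\beta)^n\alpha\longrightarrow\gamma\alpha ,
\]
and cancelling $\gamma\alpha$ gives $(\beta\alpha)^n\to e$.

\emph{Additivity.} Let $y,z\in\up x$, and take $p\in C_y$ and $q\in C_z$. We have
\[
\eta(a)\,p\,(\beta\alpha)^n q\,\eta(\bar a)
=\bigl(\eta(a)\,pe\,\eta(\bar a)\bigr)\bigl(e'(\alpha\beta)^{n-1}e'\bigr)\bigl(\eta(a)\,eq\,\eta(\bar a)\bigr)
\in C_{a(y)+x'+a(z)} .
\]
The left side converges to $\eta(a)\,peq\,\eta(\bar a)\in C_{a(y+z)}$. Therefore $a(y+z)=a(y)+x'+a(z)$. Taking $y=z$ shows that $a$ maps $\up x$ into $\up x'$, and then $a(y+z)=a(y)+a(z)$ follows.

\emph{Injectivity.} Define $g\colon\up x\to\up x$ by $g(y)=x+d(a(y))$. For $y\in\up x$ and $p\in C_y$, the inclusions \eqref{eq:C} and $a(y)\ge x'$ give $\gamma\alpha\,p\,\beta\delta\in C_{g(y)}$. Thus $(\gamma\alpha)^np(\beta\delta)^n\in C_{g^n(y)}$, and these elements converge to $epe\in C_y$. So $g^n$ is the identity for all sufficiently late $n$ in the sequence. It follows that $a$ is injective on $\up x$.

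\emph{Surjectivity.} Define $h\colon\up x'\to\up x'$ by $h(z)=a(x+d(z))$. For $z\in\up x'$ and $q\in C_z$, the elements $(\alpha\gamma)^nq(\delta\beta)^n\in C_{h^n(z)}$ converge to $e'qe'\in C_z$. So $z=h^n(z)$ for some $n\ge1$, which shows that $z\in a(\up x)$.
\end{proof}

\subsection{Monitor Synthesis}

Throughout this subsection, $H$ is a reversible algebra with $N$ elements. We compute $\val(\hat s)$ by rewriting the run $s$. One rule moves values across a single event. Another removes whole subtrees, at places where their two ends can be identified without counting. A number of passes that depends only on $N$ will suffice.

\begin{lem}\label{lem:upward}
If $a$ is recurrent at $x$ and $y\ge x$, then $a$ is recurrent at $y$.
\end{lem}
\begin{proof}
Take a cycle of steps from $x$ back to $x$ whose first step applies $a$. Every action on the cycle is recurrent where it is applied, so it preserves $|\up z|$. An addition step either leaves $z$ unchanged or decreases $|\up z|$. Hence all additions on the cycle leave their argument unchanged, and we may omit them. The composite of the remaining actions is a permutation of $\up x$. Some positive power of it fixes $y$, and therefore $a(y)\reach y$.
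\end{proof}

\begin{defn}[Decorated Runs]
A \emph{decorated run} is a sequence $x_0t_1x_1\cdots t_nx_n$, where $s=t_1\cdots t_n$ is a run and the $x_i\in H$ are \emph{labels}. The label $x_i$ sits at the node of $\tree(s)$ reached after $i$ events. The \emph{value} of a node is the sum of the labels sitting at it and of the elements $a(z)$, for each $a$-child with value $z$. The value of the decorated run is that of the root.

Each event crosses an edge of the tree and has two adjacent labels. The one at the child is its \emph{inner} label, and the one at the parent is its \emph{outer} label. An event $a$ or $\bar a$ with inner label $x$ is \emph{soft} if $a$ is recurrent at $x$, and \emph{hard} otherwise. A soft event is \emph{balanced} if its outer label is $a(x)$. A decorated run is \emph{stable} if all its soft events are balanced.
\end{defn}

Thus the inner label is to the right of a forward event and to the left of an undo event. We start with all labels equal to $0$, so that the value is $\val(\hat s)$. Labels will only increase. By Lemma~\ref{lem:upward}, a soft event then stays soft.

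\begin{defn}[Balancing]
To \emph{balance} a soft event with action $a$, inner label $x$ and outer label $y$, replace $y$ by $y'=y+a(x)$, and replace $x$ by the unique $x'\in\up x$ with $a(x')=y'$.
\end{defn}

Afterwards the event is balanced, and $|\up x'|=|\up y'|$ by reversibility at $x'$. Balancing an event that is already balanced changes nothing.

\begin{lem}\label{lem:balance}
Balancing preserves the value of a decorated run.
\end{lem}
\begin{proof}
Let $z\ge x$ be the old value of the child. Its new value is $z+x'$. The contribution $y+a(z)$ to the parent becomes
\[
y'+a(z+x')=y'+a(z)+a(x')=y+a(x)+a(z)=y+a(z),
\]
using additivity on $\up x$ in the first and last steps. All other contributions are unchanged.
\end{proof}

A \emph{sweep} visits the events from left to right, or from right to left, and balances each event that is soft when visited.

\begin{lem}\label{lem:sweeps}
After $N$ sweeps in alternating directions, a decorated run is stable.
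\end{lem}
\begin{proof}
When a sweep visits an event, one adjacent label is \emph{behind} it, on the side the sweep comes from, and the other is \emph{ahead}. Call the visit a \emph{setback} if it changes the label behind. A sweep without setbacks leaves the run stable. We show that a setback in sweep $j$ produces a label $x$ with $|\up x|\le N-j$. Since $|\up x|\ge1$, sweep $N$ then has no setback.

For $j=1$, the claim holds because the label strictly increases. Assume it for $j$. We show, by induction along sweep $j+1$, that every visit that changes something finds behind it a label $x$ with $|\up x|\le N-j$. Such a visit then leaves both of its labels within this bound.

Consider the event being visited. It was hard or balanced just after its visit in sweep $j$, and the label now ahead of it has not been touched since. So the label behind it has changed in the meantime. This happened either at the next visit of sweep $j$, which was then a setback, or at the preceding visit of sweep $j+1$. The two induction hypotheses give the bound in these two cases. If the present visit is a setback, it strictly increases that label, which gives the bound $N-j-1$.
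\end{proof}

\begin{lem}\label{lem:soft}
Consider a decorated run all of whose events are soft and balanced. Its value is its first label. If the run is nested, its last label equals its first.
\end{lem}
\begin{proof}
We use induction on the number of events; the empty run is trivial. Let the first event be $a$, with inner label $x$, so that the first label is $a(x)$.

If $a$ is pending, the rest of the run has value $x$ by induction, and the whole has value $a(x)+a(x)=a(x)$. Otherwise the run is $aw\bar as$, with $w$ nested and $s$ a run. By induction, $w$ has value $x$ and last label $x$. Since $\bar a$ is balanced, the first label of $s$ is $a(x)$. Both claims now follow from the induction hypothesis for $s$.
\end{proof}

\begin{cor}\label{cor:match}
In a stable run, two matching events with only soft events between them have the same inner label. In particular, they are both soft or both hard. \qed
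\end{cor}

This corollary lets a finite-state device find matching events.

\begin{defn}[Valleys]
A \emph{valley} is a factor $aw\bar b$ in which $a$ is a hard forward event, $\bar b$ is a hard undo event, and all events of $w$ are soft.
\end{defn}

\begin{lem}\label{lem:valley}
In a stable run, the two ends of every valley match. If a stable run has no valley, then all its hard events are pending forward events.
\end{lem}
\begin{proof}
Let $aw\bar b$ be a valley. If some undo event of $w$ has no match in $w$, the first such event matches $a$. It is soft and $a$ is hard, contradicting Corollary~\ref{cor:match}. Likewise, if some forward event of $w$ has no match in $w$, the last such event matches $\bar b$, which is again a contradiction. So $w$ is nested, and $a$ matches $\bar b$.

For the second claim, suppose that some matching pair contains a hard event, and take an innermost such pair. All events between its ends are soft. By Corollary~\ref{cor:match} both ends are hard, so they delimit a valley.
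\end{proof}

Consider a valley $aw\bar a$ in a stable run. Let $x$ be the inner label of its ends, and let $y$ and $y'$ be their outer labels. To \emph{contract} the valley, delete it and replace $y$ and $y'$ by the single label $y+a(x)+y'$. The decorated factor $w$ has value $x$ by Lemma~\ref{lem:soft}, so contraction preserves the value of the run. Distinct valleys share no event, and we can contract all of them at once. Adjacent valleys then merge into one label, which is the sum of all their contributions.

A \emph{round} consists of $N$ alternating sweeps followed by the contraction of all valleys.

\begin{lem}\label{lem:rounds}
After $N+1$ rounds, the run is stable and has no valley.
\end{lem}
\begin{proof}
Let $r(x)=|\{y\mid x\reach y\}|$. This number does not increase along $\reach$. The two labels of a balanced event are reachable from each other, so $r$ is constant on the labels inside a valley of a stable run. We show that this constant is at most $N-k+1$ for every valley contracted in round $k$. Since $r\ge1$, round $N+1$ then finds no valley, and Lemma~\ref{lem:sweeps} completes the proof.

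The bound is trivial for $k=1$. Consider a valley of round $k+1$. Soft events stay soft, so its two ends were also hard when the contractions of round $k$ took place. At that time, the sequence of hard events from the first end to the second began with a forward event and finished with an undo event. Two consecutive members of this sequence therefore delimited a valley. That earlier valley lay strictly between our two ends, since they survived its contraction.

Let $a$ be the action of the ends of the earlier valley, and $x$ their inner label. As $a$ is not recurrent at $x$, we have $r(a(x))\le r(x)-1\le N-k$. The contraction left a label greater than or equal to $a(x)$, and this label can only have grown since. It lies inside the present valley, which proves the bound.
\end{proof}

\begin{lem}\label{lem:final}
The value of a stable run without valleys can be computed by one finite-state pass from right to left.
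\end{lem}
\begin{proof}
If the run is nested, it has no hard event by Lemma~\ref{lem:valley}, and its value is its first label by Lemma~\ref{lem:soft}. In general, classify the events as soft or hard before the pass starts. We maintain three invariants: the value of the run is unchanged, all events to the right of the current label are soft and balanced, and all labels to its left are untouched. The current label may have grown.

At a soft event, balance it. This causes no setback, as we now check. Let $x$ and $a(x)$ be the original inner and outer labels. If the inner label has grown to $z$, then $a(z)\ge a(x)$, so the outer label becomes $a(z)$ and the inner one stays $z$. If the outer label has grown to $y\ge a(x)$, it stays $y$.

A hard event is a pending forward event $a$, by Lemma~\ref{lem:valley}. The part to its right is thus a run, whose value is its first label $z$ by Lemma~\ref{lem:soft}. Delete the event and that part, and add $a(z)$ to the outer label.

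At the end all remaining events are soft and balanced, so the first label is the value. Only the current label needs to be remembered during the pass.
\end{proof}

\begin{prop}[Monitor Synthesis]\label{prop:synth}
For every $F\subseteq H$, one can construct a nondeterministic finite automaton that accepts a run $s$ iff $\val(\hat s)\in F$. For fixed $\Act$, it has $(2N)^{O(N^2)}$ states.
\end{prop}
\begin{proof}
Decorate $s$ with zeros, perform $N+1$ rounds, and apply Lemma~\ref{lem:final}. By the preceding lemmas, the result is $\val(\hat s)$.

Overwrite deleted symbols by blanks, which later passes skip. Each pass is then computed by a nondeterministic letter-to-letter transducer with polynomially many states in $N$. Indeed, a sweep carries one label and inspects the next event and label. A contraction pass marks the factors between a hard forward event and the next hard event, whenever the latter is an undo event, and accumulates a sum over adjacent marked factors. A pass from right to left is simulated from left to right by guessing and checking its states.

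There are $O(N^2)$ passes. The product of their transducers guesses and checks all intermediate words while reading $s$ once, and accepts if the result belongs to $F$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Decidability and Maximality}

\begin{thm}\label{thm:exptime}
Monitorability of \rech\ formulae is decidable in exponential time, and a sound and complete monitor can be synthesised whenever one exists. For $|\Act|\ge3$, the problem is EXPTIME-complete.
\end{thm}
\begin{proof}
Compute $H_{L(\varphi)}$ by Lemma~\ref{lem:algebra}. Definition~\ref{def:rev} can be checked in time polynomial in the size of this algebra. Theorem~\ref{thm:main} and Proposition~\ref{prop:synth} give the upper bound and the monitor.

For hardness, consider an input to an alternating polynomial-space Turing machine all of whose computations halt. The construction of Fischer and Ladner~\cite{FL79} gives, in polynomial time, a formula $\psi=\psi_0\wedge\max X.(\psi_1\wedge[a]X)$ that is satisfiable iff the machine accepts. Here $\psi_0$ and $\psi_1$ use the action $a$ and atomic propositions, and contain no fixpoints. If the machine accepts, its finite accepting computation tree is a model. Replace the $i$-th proposition, for $i\ge1$, by $\dia b^i[b]\fls$. It can be made true at a node by attaching a separate $b$-path of length $i$.

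Now let $\varphi=\dia a\psi$, and let $c$ be a third action. Since $\varphi$ does not mention $c$, we have $c(x)=0$ for all $x\in H_{L(\varphi)}$. In particular $c$ is recurrent at $0$, so the algebra is reversible iff it has one element. As $\varepsilon\notin L(\varphi)$, this happens iff $L(\varphi)$ is empty, that is, iff the machine rejects.
\end{proof}

The criterion also yields a normal form. For a finite algebra $H$, consider the equations
\[
X_x=\bigvee_{P}\Bigl(\bigwedge_{(a,y)\in P}\dia aX_y\ \wedge\ \bigwedge_{a\in\Act}[a]\bigvee_{(a,y)\in P}X_y\Bigr)\qquad(x\in H),
\]
where $P$ ranges over the subsets of $\Act\times H$ with $\sum_{(a,y)\in P}a(y)=x$. By induction on its height, a finite tree satisfies $X_x$ iff its value is $x$. Let \revh\ consist of the formulae $\bigvee_{x\in F}X_x$, for $H$ reversible and $F\subseteq H$.

\begin{cor}[Maximality of \revh]\label{cor:fragment}
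A property, not assumed to be definable in \rech, is monitorable iff it is $L(\varphi)$ for some $\varphi\in\revh$.
\end{cor}
\begin{proof}
Formulae of \revh\ are monitorable by Proposition~\ref{prop:synth}. A monitorable property is recognised by its syntactic algebra, which is finite and reversible by Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
In~\cite{SV02,BMP21}, a tree has a labelled root, so a tree language is encoded as $\bigcup_a aL_a\bar a$. It is weakly validatable iff each $L_a$ has the form $R\cap\Nest$ with $R$ regular. Theorem~\ref{thm:main} therefore decides weak validation for every regular tree language that is invariant under reordering and duplicating sibling subtrees.
\end{rem}

\section{Monitorability with Less and More Information}

So far the monitor has seen the whole process and known nothing about it beforehand. We now vary each of these two conditions.

\subsection{Tight Monitors over Arbitrary Runs}

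Let processes be arbitrary, and possibly infinite. A run need not be exhaustive, and the monitor has no control over it. The best that a sound monitor can do is to reject as soon as the run proves a violation. The next definition adapts tightness~\cite{adventures} and optimality~\cite{best} to this setting.

\begin{defn}[Tightness]
A run \emph{refutes} $\varphi$ if no process that satisfies $\varphi$ produces it. A monitor is \emph{tight} for $\varphi$ if the runs it rejects are exactly those that refute $\varphi$.
\end{defn}

Let $B(\varphi)$ be the set of nested words that refute $\varphi$.

\begin{thm}\label{thm:tight}
The set $B(\varphi)$ is a property with a finite syntactic algebra, and $\varphi$ has a tight regular monitor iff this algebra is reversible. This is decidable in doubly exponential time, and a tight monitor can be synthesised whenever one exists.
\end{thm}
\begin{proof}
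The \emph{type} of a process is the set of members of $\cl(\varphi)$ that it satisfies. Let $T$ be the set of all types of processes. Write $\theta\xrightarrow{a}\theta'$ if some process of type $\theta$ has an $a$-successor of type $\theta'$. The set $T$ and these relations are computable by satisfiability tests, each of which takes time exponential in the length of the tested formula~\cite{EJ99}. For $w\in\Nest$, let $\Theta(w)$ be the set of types of the processes that produce $w$. Then $\Theta(\varepsilon)=T$, and we claim that
\[
\Theta(ww')=\Theta(w)\cap\Theta(w'),\qquad
\Theta(aw\bar a)=\{\theta\mid\theta\xrightarrow{a}\theta'\text{ for some }\theta'\in\Theta(w)\}.
\]

The inclusions from left to right are clear. For the first converse, let $p$ and $q$ have the same type and produce $w$ and $w'$, respectively. Let $p+q$ be a fresh state with the transitions of both. It produces $ww'$. It also satisfies the same modal members of $\cl(\varphi)$ as $p$ and $q$, so it has their type. For the second converse, let $p$ have type $\theta$ and an $a$-successor of type $\theta'$, and let $q$ have type $\theta'$ and produce $w$. Then $p+a.q$ produces $aw\bar a$, and it has type $\theta$ for the same reason.

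Thus the subsets of $T$, with intersection as their sum, form an algebra of doubly exponential size. It recognises $B(\varphi)$, since $w\in B(\varphi)$ iff no type in $\Theta(w)$ contains $\varphi$. We can minimise it and test reversibility within the stated time.

A process produces a run iff it produces its completion. So $s$ refutes $\varphi$ iff $\hat s\in B(\varphi)$. The words rejected by a tight monitor therefore witness condition (4) of Theorem~\ref{thm:main} for $B(\varphi)$. Conversely, let $R$ witness that condition. Prefixes of runs are runs, and a run that extends a refuting run is refuting. Hence a monitor that rejects exactly the extensions of words in $R$ is tight.
\end{proof}

\begin{exmp}
For $i\in\{1,2\}$, a nested word refutes $\varphi_i$ iff its own tree violates $\varphi_i$. Complementation within $\Nest$ does not change the syntactic algebra. By Example~\ref{ex:algebras}, $\varphi_1$ has a tight regular monitor and $\varphi_2$ has none.
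\end{exmp}

\subsection{Monitorability under Assumptions}

We return to explorations, and let the monitor rely on knowledge about the system.

\begin{defn}
A formula $\varphi$ is \emph{monitorable under} a formula $\kappa$ if some monitor meets the requirement of Definition~\ref{def:mon} for $L(\varphi)$ on all $w\in L(\kappa)$.
\end{defn}

If $\kappa$ is itself monitorable, this is equivalent to monitorability of $\varphi\wedge\kappa$, which Theorem~\ref{thm:exptime} decides. No such procedure exists for arbitrary assumptions.

\begin{thm}\label{thm:undec}
Given $\Act$ and formulae $\varphi,\kappa\in\rech$, it is undecidable whether $\varphi$ is monitorable under $\kappa$.
\end{thm}
\begin{proof}
We reduce from regular separability of context-free languages. Padding, as used by Kopczy\'nski~\cite{Kop16}, hides a derivation tree from the monitor. The additional difficulty is that a formula cannot prevent its subtrees from being reordered or repeated. We arrange that any harmful rearrangement reveals which of the two grammars was used. See Appendix~\ref{app:undec}.
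\end{proof}

\section{Conclusion}

We have characterised the branching-time properties that finite-state monitors can check on backtracking runs. One decidable condition governs both complete monitoring of explorations and tight monitoring of arbitrary runs, and its proof constructs the monitors. The resulting class contains properties, such as $\varphi_1$, about which no forward trace gives a verdict.

\paragraph{Future Work}
Our synthesis procedure aims at generality, and we have not shown that its monitors have optimal size. The fragment \revh\ is a normal form, and a grammar better suited to writing specifications would be useful. For formulae that are not monitorable, one would like to know how the necessary memory grows with the depth of the run, and in particular when a counter can replace the stack.

\paragraph{Related Work on Runtime Verification}
The monitors and the programme of identifying maximal fragments come from~\cite{FAI17,adventures}. Achilleos, Francalanza and Xuereb~\cite{multi} enlarge the monitorable part of \rech\ by collecting several executions in a history. Our monitors keep no history, and the branching information comes from undo events. Optimal monitors for forward traces are studied in~\cite{best}. For \rech\ they can always be taken to be regular. The formula $\varphi_2$ shows that this fails under backtracking, and Theorem~\ref{thm:tight} says exactly when it fails.

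\paragraph{Diagnosability}
Aceto et al.~\cite{adventures} propose treating diagnosability as monitoring with knowledge of the system. Theorem~\ref{thm:undec} marks a limit for such a theory in the presence of backtracking. One cannot decide whether a given piece of knowledge makes finite memory sufficient.

\paragraph{Related Work on Streamed Trees}
The closest earlier result is that of Barloy, Murlak and Paperman~\cite{BMP21}. They identified reversibility as the relevant phenomenon for path properties, in the form of conditions on a word automaton that reads a branch. They also treat automata with depth registers, which we do not. Definition~\ref{def:rev} concerns the way whole subtrees combine, and to our knowledge both it and the evaluation procedure are new. Segoufin and Sirangelo~\cite{SS07} study weak validation of document type definitions using finite groups. B\'ar\'any, L\"oding and Serre~\cite{BLS06} decide whether a visibly pushdown language is the restriction of a regular language to the well-matched words. In their setting a closing symbol is not guaranteed to repeat the label of its opening symbol, whereas Lemma~\ref{lem:valley} depends on that guarantee. Kopczy\'nski~\cite{Kop16} proved that regular separability of visibly pushdown languages is undecidable. Theorem~\ref{thm:undec} strengthens this to bisimulation-invariant languages.

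\begin{thebibliography}{99}

\bibitem{param}
L.~Aceto, A.~Achilleos, A.~Francalanza and A.~Ing\'olfsd\'ottir.
A framework for parameterized monitorability. In \emph{FoSSaCS}, 2018.

\bibitem{determinizing}
L.~Aceto, A.~Achilleos, A.~Francalanza, A.~Ing\'olfsd\'ottir and S.~\"O.~Kjartansson.
Determinizing monitors for HML with recursion. \emph{J. Log. Algebr. Methods Program.} 111, 2020. arXiv:1611.10212.

\bibitem{adventures}
L.~Aceto, A.~Achilleos, A.~Francalanza, A.~Ing\'olfsd\'ottir and K.~Lehtinen.
Adventures in monitorability: from branching to linear time and back again. \emph{Proc. ACM Program. Lang.} 3(POPL), Article 52, 2019.

\bibitem{best}
L.~Aceto, A.~Achilleos, A.~Francalanza, A.~Ing\'olfsd\'ottir and K.~Lehtinen.
The best a monitor can do. In \emph{CSL}, 2021.

\bibitem{multi}
A.~Achilleos, A.~Francalanza and J.~Xuereb.
If at first you don't succeed: extended monitorability through multiple executions. In \emph{LICS}, 2025.

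\bibitem{BLS06}
V.~B\'ar\'any, C.~L\"oding and O.~Serre.
Regularity problems for visibly pushdown languages. In \emph{STACS}, 2006.

\bibitem{BMP21}
C.~Barloy, F.~Murlak and C.~Paperman.
Stackless processing of streamed trees. In \emph{PODS}, pages 109--125, 2021.

\bibitem{BW08}
M.~Boja\'nczyk and I.~Walukiewicz.
Forest algebras. In \emph{Logic and Automata: History and Perspectives}. Amsterdam University Press, 2008.

\bibitem{DMV90}
R.~De Nicola, U.~Montanari and F.~Vaandrager.
Back and forth bisimulations. In \emph{CONCUR}, 1990.

\bibitem{EJ99}
E.~A.~Emerson and C.~S.~Jutla.
The complexity of tree automata and logics of programs. \emph{SIAM J. Comput.} 29(1), 1999.

\bibitem{FL79}
M.~J.~Fischer and R.~E.~Ladner.
Propositional dynamic logic of regular programs. \emph{J. Comput. Syst. Sci.} 18(2), 1979.

\bibitem{FAI17}
A.~Francalanza, L.~Aceto and A.~Ing\'olfsd\'ottir.
Monitorability for the Hennessy--Milner logic with recursion. \emph{Formal Methods Syst. Des.} 51(1), 2017.

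\bibitem{HM66}
K.~H.~Hofmann and P.~S.~Mostert.
\emph{Elements of Compact Semigroups}. Merrill, 1966.

\bibitem{Hunt82}
H.~B.~Hunt III.
On the decidability of grammar problems. \emph{J. ACM} 29(2), 1982.

\bibitem{JW95}
D.~Janin and I.~Walukiewicz.
Automata for the modal $\mu$-calculus and related results. In \emph{MFCS}, 1995.

\bibitem{Kop16}
E.~Kopczy\'nski.
Invisible pushdown languages. In \emph{LICS}, 2016. arXiv:1511.00289.

\bibitem{Rabin63}
M.~O.~Rabin.
Probabilistic automata. \emph{Information and Control} 6(3), 1963.

\bibitem{SS07}
L.~Segoufin and C.~Sirangelo.
Constant-memory validation of streaming XML documents against DTDs. In \emph{ICDT}, 2007.

\bibitem{SV02}
L.~Segoufin and V.~Vianu.
Validating streaming XML documents. In \emph{PODS}, 2002.

\bibitem{SW76}
T.~G.~Szymanski and J.~H.~Williams.
Noncanonical extensions of bottom-up parsing techniques. \emph{SIAM J. Comput.} 5(2), 1976.

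\end{thebibliography}

\appendix

\section{Monitorability under Assumptions}\label{app:undec}

We prove Theorem~\ref{thm:undec}. Two languages are \emph{separable} if some regular language contains the first and is disjoint from the second. Given context-free grammars for disjoint languages $L_1,L_2\subseteq\Gamma^+$, it is undecidable whether $L_1$ and $L_2$ are separable~\cite{SW76,Hunt82}; see also~\cite{Kop16}. We take the grammars in Chomsky normal form.

\subsection{Words as Paths}

Consider the directed graph with vertices $V=\{\triangleright,0,1,2,3,\triangleleft\}$ and the following set $E$ of edges:
\[
\mathsf{in}\colon\triangleright\to3,\qquad
\gamma\colon3\to0\ \ (\gamma\in\Gamma),\qquad
d_j\colon j-1\to j\ \ (j=1,2,3),\qquad
\mathsf{out}\colon1\to\triangleleft .
\]
We write $\src$ and $\tgt$ for the source and target of an edge. Encode $\gamma_1\cdots\gamma_k$ by the path
\[
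\mathsf{in}\ \gamma_1\,d_1d_2d_3\,\gamma_2\,d_1d_2d_3\cdots\gamma_k\,d_1\ \mathsf{out},
\]
and let $K_i$ be the image of $L_i$. The encoding is an injective finite-state transduction, so $K_1$ and $K_2$ are disjoint, and they are separable iff $L_1$ and $L_2$ are.

\begin{lem}\label{lem:typed}
One can construct for $K_i$ a grammar $G_i$ in Chomsky normal form in which each nonterminal $X$ has two \emph{distinct} vertices $\src(X)$ and $\tgt(X)$, and derives only paths from the first to the second.
\end{lem}
\begin{proof}
For each original nonterminal $X$ and distinct $j,k\in\{1,2,3\}$, introduce $X_{jk}$, with source $j$ and target $k$. A rule $X\to YZ$ gives $X_{jk}\to Y_{jh}Z_{hk}$, where $\{h,j,k\}=\{1,2,3\}$. A rule $X\to\gamma$ gives
\[
X_{jk}\to(d_{j+1}\cdots d_3\,\gamma)(d_1\cdots d_k).
\]
Neither bracketed path repeats a vertex, so each can be generated using auxiliary nonterminals with distinct endpoints. By induction, $X_{jk}$ derives exactly the words
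\[
d_{j+1}\cdots d_3\,\gamma_1\,d_1d_2d_3\cdots\gamma_m\,d_1\cdots d_k
\]
for which $X$ derives $\gamma_1\cdots\gamma_m$. Finally, let the new start symbol generate $(\mathsf{in}\,S_{31})\,\mathsf{out}$, where $S$ is the old one.
\end{proof}

We may assume that every nonterminal derives some word.

\subsection{The Two Formulae}

Let $\Lambda=V\cup E\cup\{\#\}$ and $\Act=\Lambda\cup\{n\}$. Put $\src(\#)=\triangleleft$ and $\tgt(\#)=\triangleright$. For $y\in E\cup\{\#\}$, define $\mate_1(y)=\src(y)$ and $\mate_2(y)=\tgt(y)$.

Fix $i\in\{1,2\}$, and add to $G_i$ a fresh nonterminal $D$ with the rule $D\to\#$. We define the \emph{$X$-nodes} of a finite tree, for each nonterminal $X$, by induction on height. First classify transitions as follows.
\begin{itemize}
\item A transition has \emph{kind} $\ell\in\Lambda$ if it is an $\ell$-transition to a leaf.
\item It has \emph{kind} $X$ if it is an $n$-transition to an $X$-node.
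\item It is \emph{padding} if it and all transitions below it are labelled $n$.
\end{itemize}
For a set $C$ of kinds, a node satisfies $\nabla C$ if every kind in $C$ occurs among its transitions, and each of its transitions is padding or has a kind in $C$. This is a variant of the cover modality of~\cite{JW95}. A node is an $X$-node if it satisfies one of
\[
\nabla\{X\},\qquad \nabla\{Y,Z\}\ \text{ for a rule }X\to YZ,\qquad \nabla\{y,\mate_i(y)\}\ \text{ for a rule }X\to y .
\]
Let $\psi_i$ say that the root satisfies $\nabla\{\#,S_i,D\}$, where $S_i$ is the start symbol of $G_i$. These clauses are guarded modal equations, so $\psi_i$ can be written in \rech.

The \emph{yield} of a nested word is its sequence of forward events from $\Lambda$, with each maximal block of equal letters reduced to one letter. A word over $\Lambda$ is \emph{$i$-local} if
\begin{itemize}
\item every occurrence of an edge $y\in E$ has $\mate_i(y)$ as a neighbour, and
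\item every occurrence of a vertex $v$ has a neighbour $y\in E\cup\{\#\}$ with $\mate_i(y)=v$.
\end{itemize}
The yield of a word in $L(\psi_i)$ is $i$-local. Indeed, each leaf labelled by an edge or a vertex is a child of a node that satisfies some $\nabla\{y,\mate_i(y)\}$. The leaves in $\Lambda$ below that node are consecutive, and use exactly these two letters.

\begin{lem}\label{lem:rigid}
Let $w\in L(\psi_i)$ have a yield that is both $1$-local and $2$-local. Then every maximal $\#$-free factor of the yield that contains an edge is, up to reversal, a path ${\triangleright}\,y_1v_1\cdots y_k\,{\triangleleft}$ with $y_1\cdots y_k\in K_i$.
\end{lem}
\begin{proof}
No member of $E\cup\{\#\}$ has equal source and target. So each occurrence of an edge of $E$ has its source on one side and its target on the other. Likewise, each occurrence of a vertex has a symbol that enters it on one side and a symbol that leaves it on the other. Following these neighbours in both directions until we meet $\#$ shows that the factor is a path from $\triangleright$ to $\triangleleft$, written forwards or backwards. Reversing the order of all siblings preserves $\psi_i$, so we may assume that it is written forwards.

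Suppose $i=1$. We claim that if the yield below an $X$-node is a factor of a forward path, then it has the form
\[
\src(y_1)\,y_1\cdots\src(y_k)\,y_k,\qquad\text{where $X$ derives }y_1\cdots y_k .
\]
We use induction on height. For the clause $\nabla\{y,\src(y)\}$, both letters occur, and $y\,\src(y)$ is not a factor of a forward path. So the yield is $\src(y)\,y$.

In the other two clauses, the induction hypothesis applies to each child that is not padding. The yield of such a child begins with a vertex and ends with an edge, so no letters merge between consecutive children. The target of each must be the source of the next. For $\nabla\{X\}$ there is therefore only one such child, as $\src(X)\ne\tgt(X)$. For $\nabla\{Y,Z\}$, the three vertices $\src(Y)$, $\tgt(Y)=\src(Z)$ and $\tgt(Z)$ are distinct by Lemma~\ref{lem:typed}. Hence no child has both kinds, and the successions $YY$, $ZZ$ and $ZY$ are impossible. The sequence of children is exactly $YZ$, which proves the claim. For $i=2$, the same argument gives the form $y_1\,\tgt(y_1)\cdots y_k\,\tgt(y_k)$.

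Any edge in our factor comes from below an $S_i$-node that is a child of the root. The yield below that node is $\#$-free, so it lies within the factor. By the claim, its edges form a word of $K_i$. This word begins with $\mathsf{in}$ and ends with $\mathsf{out}$, so it comprises all edges of the path.
\end{proof}

Since $K_1\cap K_2=\emptyset$, the lemma shows that $L(\psi_1)\cap L(\psi_2)=\emptyset$. Hence $\psi_1$ is monitorable under $\psi_1\vee\psi_2$ iff $L(\psi_1)$ and $L(\psi_2)$ are separable. The next lemma therefore proves Theorem~\ref{thm:undec}.

\begin{lem}
$L(\psi_1)$ and $L(\psi_2)$ are separable iff $K_1$ and $K_2$ are.
\end{lem}
\begin{proof}
Let $R$ separate $K_1$ from $K_2$. Accept a word if its yield is $1$-local and one of the following holds:
\begin{itemize}
\item the yield is not $2$-local;
\item the edges of the first path in the yield, read from $\triangleright$ to $\triangleleft$, form a word of $R$.
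\end{itemize}
This is a regular condition. Every word of $L(\psi_i)$ has an $i$-local yield, so Lemma~\ref{lem:rigid} shows that the condition separates $L(\psi_1)$ from $L(\psi_2)$.

Conversely, let a separator of $L(\psi_1)$ and $L(\psi_2)$ be recognised by a morphism $\eta$ into a finite monoid. Choose $k\ge1$ such that all $k$-th powers in that monoid are idempotent. Put $U=n^k$, $\bar U=\bar n^k$ and $P=(U\bar U)^k$. Then
\begin{equation}\label{eq:pad}
\eta(UP)=\eta(P\bar U)=\eta(PP)=\eta(P).
\end{equation}

Take a derivation of $y_1\cdots y_m\in K_i$, and encode it as a nested word. A leaf $\ell\in\Lambda$ is encoded by $\ell\bar\ell$. A nonterminal is encoded by $U\,P\,c_1\,P\,c_2\,P\,\bar U$, where $c_1$ and $c_2$ encode its two children. For a rule $X\to y$, these children are $\src(y),y$ if $i=1$, and $y,\tgt(y)$ if $i=2$. The whole word is $Pc_1Pc_2Pc_3P$, where the three children encode $\#,S_1,D$ if $i=1$, and $D,S_2,\#$ if $i=2$.

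This word belongs to $L(\psi_i)$, because the copies of $P$ are padding and the clause $\nabla\{X\}$ allows the chains $U$. For either value of $i$, its leaves in $\Lambda$ spell
\[
\ell_1\cdots\ell_r=\#\,{\triangleright}\,y_1\,\tgt(y_1)\cdots y_m\,\tgt(y_m)\,\# .
\]
By \eqref{eq:pad}, the word has the same image under $\eta$ as $P\ell_1\bar\ell_1P\cdots\ell_r\bar\ell_rP$. The latter is obtained from $y_1\cdots y_m$ by a finite-state transduction that depends neither on $i$ nor on the derivation. The preimage of the separator under this transduction is regular, and it separates $K_1$ from $K_2$.
\end{proof}

\end{document}
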